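\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,booktabs}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmq}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lo}{\mathfrak{l}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cost}{\mathsf{N}}
\newcommand{\WC}{\mathbf{WC}(L,\sigma)}
\newcommand{\SC}{\mathbf{SC}(L,\sigma)}
\newcommand{\Hcu}{(\mathbf{H}^{q,r}_{\mathfrak{KL}})}
\newcommand{\step}[1]{\par\smallskip\noindent\underline{\textit{#1}}\ }
\DeclareMathOperator{\prox}{prox}
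\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}

\title{On the optimal cost of the posterior mean for log-concave models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the number of gradient evaluations needed to compute the mean of a log-concave
distribution $\pi\propto e^{-W}$ on $\R^d$, such as a Bayesian posterior, with mean squared error
$\varepsilon^2$. We assume only that $0\preceq\nabla^2W\preceq LI_d$ and that the covariance of
$\pi$ is at most $\sigma^2I_d$, and we set $\kappa=L\sigma^2$.

\smallskip\noindent
Up to logarithmic factors, a multilevel implicit Langevin scheme solves the problem with
$\sqrt{\kappa}\,d\sigma^2\varepsilon^{-2}$ evaluations, plus a preprocessing cost that is
polynomial in $\kappa$ and $d$ only. When $\kappa$ lies between a polylogarithmic threshold and
$d^2$, we prove that no randomized algorithm improves on this leading term, even for strongly convex
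potentials. Under the Kurdyka--\L ojasiewicz type assumption of Gadat, Panloup and Pellegrini, the
leading term is $d^{1+3r/2}\varepsilon^{-2}$, where their bound is at best
$d^{2+4r}\varepsilon^{-3}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Log-concave models and the posterior mean}

Let $\xi_1,\ldots,\xi_n$ be independent observations with density $e^{-U(\cdot,\theta^\star)}$,
where $\theta^\star\in\R^d$ is unknown, and let $\pi_0\propto e^{-V_0}$ be a prior. The posterior
distribution and the posterior mean are
\[
\pi_n\propto e^{-W_n},\qquad W_n(\theta)=\sum_{i=1}^nU(\xi_i,\theta)+V_0(\theta),\qquad
\widetilde\theta_n=\int\theta\,d\pi_n(\theta).
\]
When $U(\xi,\cdot)$ and $V_0$ are convex, computing $\widetilde\theta_n$ is an instance of the
following problem. Given access to a convex potential $W$ and to its gradient, approximate
$\pi(\id)=\int x\,d\pi(x)$, where $\pi\propto e^{-W}$, with mean squared error $\varepsilon^2$.

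Gadat, Panloup and Pellegrini \cite{GPP} asked for the best numerical strategy and its cost. They
analysed Ces\`aro averages of the explicit Euler scheme of the Langevin diffusion
\begin{equation}\label{eq:sde}
dX_t=-\nabla W(X_t)\,dt+\sqrt2\,dB_t .
\end{equation}
Their main discretization result \cite[Theorem 2.6]{GPP} replaces strong convexity by an assumption
$\Hcu$, which requires the eigenvalues of $\nabla^2W$ to lie between $\mathfrak c_1W^{-r}$ and
$\mathfrak c_2W^{-q}$ for some $0\le q\le r<1$. Up to an arbitrarily small power of $d$, they
compute the mean at cost
\begin{equation}\label{eq:gpp}
d^{\,2+\frac{4r}{1+q-r}}\,\varepsilon^{-4},
\end{equation}
and $\varepsilon^{-4}$ becomes $\varepsilon^{-3}$ under bounds on the third derivatives. Multilevel
methods \cite{Egea} and recent samplers \cite{CCLZ,Guo,YGC} improve on \eqref{eq:gpp}. They are
reviewed in Section \ref{sec:discussion}.

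\subsection{Implicit Langevin discretization and practical estimator}

For $h>0$, let $\prox_h(y)$ be the minimizer of $z\mapsto hW(z)+\frac12|z-y|^2$. The implicit Euler
scheme of \eqref{eq:sde} is
\begin{equation}\label{eq:scheme}
Y^h_{k+1}=\prox_h\big(Y^h_k+\sqrt2\,(B_{(k+1)h}-B_{kh})\big),\qquad Y_0^h=X_0 .
\end{equation}
It is stable for every $h$. If $\nabla W$ is $L$-Lipschitz, Nesterov's method performs one step
with about $\sqrt{1+Lh}$ gradient evaluations.

Fix a horizon $T$, set $h_\ell=T2^{-\ell}$, and write $Y^{(\ell)}=Y^{h_\ell}_{2^\ell}$ for the
position of the scheme at time $T$. For a function $f$, let $\Delta_0=f(Y^{(0)})$ and
$\Delta_\ell=f(Y^{(\ell)})-f(Y^{(\ell-1)})$, both schemes being driven by the same Brownian path.
Our estimator is
\begin{equation}\label{eq:est}
\widehat f=\sum_{\ell=0}^J\frac1{N_\ell}\sum_{i=1}^{N_\ell}\Delta_\ell^{i},
\end{equation}
where the copies $\Delta^i_\ell$ use independent Brownian paths and one common starting point
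$X_0\sim\pi$. It is computed after a linear change of variables, estimated from a pilot sample,
which makes $\pi$ nearly isotropic.

The ingredients are classical. Multilevel Monte Carlo \cite{Giles} was applied to invariant measures
in \cite{GMSVZ,EP,Egea}. Implicit Langevin schemes are studied in \cite{GMSVZ,HSR}, and \cite{KDA}
obtains an acceleration for Gaussian targets from a scheme of this type. What is new in the upper
bound is the error analysis.

\subsection{Contributions and plan of the paper}

Let $\sigma^2$ bound the covariance of $\pi$, and set
\begin{equation}\label{eq:param}
\kappa=L\sigma^2,\qquad Q=\frac{d\sigma^2}{\varepsilon^2},\qquad \lo=\log(e\kappa dQ).
\end{equation}
The average of $Q$ exact independent samples would have the required accuracy. Our results are
stated in Section \ref{sec:main} and concern two points.

\begin{itemize}
\item \textbf{The upper bound.} For every smooth log-concave target, the cost is
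$\sqrt\kappa\,Q$ up to logarithms, once the pilot sample has been drawn (Theorem \ref{thm:upper}).
Neither strong convexity, nor $\Hcu$, nor third derivatives are needed.
\end{itemize}
The proof is in Section \ref{sec:upper}. Its main point is that, in isotropic position, the squared
pathwise error of \eqref{eq:scheme} is at most of order $Td\min(\sqrt h,h\sqrt L)$, up to
logarithms. The usual estimate is $TdhL$.

\begin{itemize}
\item \textbf{The lower bound.} Every algorithm needs $\sqrt\kappa\,Q$ queries up to logarithms, as
long as $\kappa$ lies between a polylogarithmic threshold and $d^2$ (Theorem \ref{thm:lower}).
\end{itemize}
The proof is in Section \ref{sec:lower}. Two standard facts on log-concave measures are proved in
the Appendix.

\subsection{Notations}

\begin{itemize}
\item Throughout, $d\ge2$. The letters $c,C$ denote positive universal constants that may change
from line to line, and $C_\nu$ depends only on $\nu$.
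\item $|\cdot|$ is the Euclidean norm, $\|\cdot\|_F$ the Frobenius norm, $\preceq$ the order on
symmetric matrices, and $\|Z\|_2=(\E|Z|^2)^{1/2}$.
\item $\Sigma$ is the covariance matrix of $\pi$, $C_P$ its Poincar\'e constant, $x^\star$ a
minimizer of $W$, and $(P_t)$ the semigroup of \eqref{eq:sde}.
\item $\gamma_m$ is the standard Gaussian measure on $\R^m$, or its density.
\end{itemize}

\section{Main results and discussion}\label{sec:main}

\subsection{Assumptions, cost and functional inequalities}

\begin{defi}
The weakly convex class $\WC$ consists of the $\mathcal C^2$ potentials $W$ such that $e^{-W}$ is
integrable, $0\preceq\nabla^2W\preceq LI_d$ and $\Sigma\preceq\sigma^2I_d$. The strongly convex
class $\SC$ consists of the $\mathcal C^2$ potentials such that
$\sigma^{-2}I_d\preceq\nabla^2W\preceq LI_d$.
\end{defi}

\begin{defi}
An algorithm knows $d,L,\sigma,\varepsilon$ and a minimizer $x^\star$. It may be randomized, and it
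makes adaptive queries $x\mapsto(W(x),\nabla W(x))$. For a class $\mathcal F$, the cost
$\cost(\mathcal F,\varepsilon)$ is the least $N$ such that some algorithm with at most $N$ queries
returns $\widehat x$ with $\E|\widehat x-\pi(\id)|^2\le\varepsilon^2$ for all $W\in\mathcal F$.
\end{defi}

We use three known inequalities. A \emph{gauge} is a finite, nonnegative, convex and positively
homogeneous function.

\begin{thm}\label{thm:known}
Let $X$ have a log-concave density $\pi\propto e^{-W}$ on $\R^d$.
\begin{itemize}
\item[$(i)$] \textnormal{(Brascamp--Lieb \cite{BL})} If $W$ is $\mathcal C^2$ and
$\nabla^2W\succ0$, then $\Sigma\preceq\pi\big((\nabla^2W)^{-1}\big)$.
\item[$(ii)$] \textnormal{(Klartag \cite{Klartag})} If $\Sigma\preceq\sigma^2I_d$, then
$C_P\le C\sigma^2\log d$.
\item[$(iii)$] \textnormal{(Bizeul--Klartag \cite[Theorem 1.5 and Corollary 1.6]{BK})} If $\E X=0$,
$\Sigma=I_d$ and $G\sim\gamma_d$, then $\E\|G\|\le C\log d\;\E\|X\|$ for every gauge $\|\cdot\|$.
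\end{itemize}
\end{thm}

By $(i)$, $\SC\subset\WC$. Moreover $\kappa\ge1$ whenever $\WC$ is not empty
(Lemma \ref{lem:basic}).

\subsection{The optimal cost}\hfill

\smallskip\noindent\textit{Upper bound.}
Let $\mathcal S$ be a number of queries that suffices, over the class under consideration, to draw
one point whose law is within $(dQ)^{-C}$ of $\pi$ in total variation, for a large enough universal
$C$.

\begin{thm}\label{thm:upper}
Let $W\in\WC$, let $0<\varepsilon\le\sigma\sqrt d$, and let $f:\R^d\to\R^{d'}$ be $1$-Lipschitz,
with $d'$ arbitrary. An estimator such that $\E|\widehat f-\pi(f)|^2\le\varepsilon^2$ can be
computed within each of the following numbers of queries:
\begin{itemize}
\item[$(i)$] $C\,\lo^{9}\sqrt\kappa\,Q+C\,\lo^3d\,\mathcal S$ \ (with the change of variables);
\item[$(ii)$] $C\,\lo^{7}\kappa\,Q+\mathcal S$ \ (without it).
\end{itemize}
\end{thm}

\begin{rmq}[Cost of the pilot sample]\label{rmq:pilot}
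Any sampler may be used, for instance the proximal sampler of \cite{CCSW}, for which
$\mathcal S\le C\kappa d^2\lo^C$. A better value follows from \cite[Theorem 2]{Guo}. Write
$\kappa'=LC_P$. From an initial law with R\'enyi divergence of order two at most $B\ge1$, that
theorem reaches total variation $\beta$ with
$C_\nu\kappa'(B+\log(8/\beta))(d+\kappa'+B+\beta^{-1})^\nu$ queries, for any $\nu>0$. The same paper
shows that $\mathcal N(x^\star,I_d/(2L))$ allows $B=\frac d2\log(2e\kappa')$. By
Theorem \ref{thm:known}$(ii)$, we get $\mathcal S\le C_\nu\kappa d(\kappa dQ)^\nu$ for any $\nu>0$.
Since $bQ^\nu\le Q+b^{1/(1-\nu)}$ for $b>0$ and $\nu<1$, the two budgets are at most
\begin{equation}\label{eq:explicit}
C\,\lo^{9}\sqrt\kappa\,Q+C_\nu(\kappa d^2)^{1+\nu}
\qquad\text{and}\qquad
C\,\lo^{7}\kappa\,Q+C_\nu(\kappa d)^{1+\nu},
\end{equation}
for any $\nu>0$. On $\SC$, \cite[Theorem 1]{Guo} gives $\mathcal S\le C_\nu\kappa(\kappa dQ)^\nu$,
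and the first additive term drops to $C_\nu(\kappa d)^{1+\nu}$.
\end{rmq}

\noindent\textit{Lower bound.}
The leading term of Theorem \ref{thm:upper}$(i)$ cannot be improved, even on the smaller class.

\begin{thm}\label{thm:lower}
Assume that $Q\ge C$ and $C\log^6Q\le\kappa\le d^2$. Then
\[
\cost(\WC,\varepsilon)\ \ge\ \cost(\SC,\varepsilon)\ \ge\ c\,\frac{\sqrt\kappa\,Q}{\log^{15}Q}.
\]
This remains true for $\mathcal C^\infty$ potentials when each query returns all the derivatives of
$W$ at the queried point.
\end{thm}

Thus, under these conditions and as soon as $\sqrt\kappa\,Q\ge(\kappa d^2)^{1+\nu}$ for a fixed
$\nu>0$, both classes have cost
\[
\sqrt{L}\,\sigma^3\,d\,\varepsilon^{-2}\qquad\text{up to logarithmic factors.}
\]
In this regime, strong convexity brings no advantage over a bound on the covariance.

\subsection{Consequences in the weakly convex setting}

\subsubsection{General result}
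Only the lower half of $\Hcu$ is used below, and the Laplace case $r=1$ is allowed.

\begin{cor}\label{cor:KL}
Let $r\in[0,1]$. Let $W$ be $\mathcal C^2$ with $\min W=1$ and
$\mathfrak c_1W^{-r}I_d\preceq\nabla^2W\preceq LI_d$. For every $1$-Lipschitz $f:\R^d\to\R^{d'}$,
every $\varepsilon\le1$ and every $\nu>0$, the integral $\pi(f)$ can be computed with mean squared
error $\varepsilon^2$ using at most
\[
C_{\nu,\mathfrak c_1,L}\,\log^9(ed/\varepsilon)\,
\min\Big(d^{\,1+\frac{3r}2}\varepsilon^{-2}+d^{\,2+r+\nu},\ \ d^{\,1+2r+\nu}\varepsilon^{-2}\Big)
\]
queries.
\end{cor}

The costs in \cite[Theorem 2.6 $(i.b)$, $(ii.b)$]{GPP} are at least
$d'd^{1+4r+\nu}\varepsilon^{-3}$. The second entry of the minimum therefore improves on them for all
$q$, $r$ and $d'$.

\subsubsection{Application to Bayesian learning}
A query to $W_n$ is one pass over the data. We measure the numerical error in units of $\sqrt{d/n}$.

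\begin{cor}\label{cor:bayes}
Let $r\in[0,1]$. Assume that $U(\xi,\cdot)>0$ and $V_0\ge0$ are $\mathcal C^2$, that $e^{-V_0}$ is
integrable, that $\mathfrak c_1U^{-r}I_d\preceq\nabla_\theta^2U\preceq LI_d$, and that
$0\preceq\nabla^2V_0\preceq I_d$. Set $u_n=1+(\min W_n+d)/n$. Let $\eta\le1$ and $\nu>0$. Given the
posterior mode, one can compute $\widehat\theta_n$ such that
\[
\E\big[|\widehat\theta_n-\widetilde\theta_n|^2\,\big|\,\xi_1,\ldots,\xi_n\big]\le\eta^2\,\frac dn
\]
using at most
\[
C_{\nu,\mathfrak c_1,L}\log^9(edu_n/\eta)\,
\min\Big(u_n^{3r/2}\eta^{-2}+(u_n^rd^2)^{1+\nu},\ \ u_n^{2r}\eta^{-2}+(u_n^rd)^{1+\nu}\Big)
\]
queries. Moreover, $\E u_n\le1+\E U(\xi_1,\theta^\star)+(V_0(\theta^\star)+d)/n$.
\end{cor}

By the triangle inequality, $\widehat\theta_n$ inherits any $L^2$ rate
$\varepsilon_n\ge\eta\sqrt{d/n}$ enjoyed by $\widetilde\theta_n$. If
$\E U(\xi_1,\theta^\star)<\infty$, the number of queries stays bounded in probability as
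$n\to\infty$, whereas it is a positive power of $n$ in \cite[Theorems 2.7 and 2.9]{GPP}. When $\eta$
and $u_n$ are of order one, a few accurate posterior samples would already do. The corollary is
mainly of interest for small $\eta$.

\subsection{Discussion}\label{sec:discussion}\hfill

\smallskip\noindent\textit{Existing results on the mean squared error.}
Eg\'ea \cite{Egea} introduced multilevel pathwise averages in the setting of \cite{GPP}. For
real-valued $f$ and $q=r$, he obtains the two costs shown in Table \ref{table}. A dependence close
to $\varepsilon^{-2}$ requires third derivatives there.

\smallskip\noindent\textit{Existing results on sampling.}
One may also average $Q$ draws of a sampler. From a warm start, one draw costs $\kappa$ up to
arbitrarily small powers \cite{Guo}, a result that builds on \cite{OAI}. For strongly convex
potentials it costs $\sqrt\kappa\,d^{1/4}$ \cite{CCLZ,YGC}. Even if warm starts are granted for
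free, our leading term is smaller by a factor $\sqrt\kappa$ in the first case and $d^{1/4}$ in the
second. A single accurate draw cannot have polylogarithmic cost: it needs $\exp(c\log^{1/3}d)$
queries already for $\kappa=2$ \cite{ZS}. Most paths in \eqref{eq:est} are too coarse to be accurate
draws.

\begin{table}[h]\centering\small
\begin{tabular}{@{}lccc@{}}\toprule
 & $\SC$ & $\WC$ & $\Hcu$, $q=r$\\ \midrule
\cite{GPP}, $\mathcal C^2$ & $\kappa^2Q^2$ & & $d^{2+4r}\varepsilon^{-4}$\\
\cite{GPP}, $\mathcal C^3$ & & & $d^{2+4r}\varepsilon^{-3}$\\
\cite{Egea}, $\mathcal C^2$, real-valued $f$ & & & $d^{3/2+9r/2}\varepsilon^{-3}$\\
\cite{Egea}, $\mathcal C^3$, real-valued $f$ & & & $d^{1+4r}\varepsilon^{-2}$\\
$Q$ draws of \cite{Guo} & $\kappa Q$ & $\kappa Q$ & $d^{1+2r}\varepsilon^{-2}$\\
$Q$ draws of \cite{CCLZ,YGC} & $\sqrt\kappa\,d^{1/4}Q$ & & \\ \midrule
Theorem \ref{thm:upper} & $\sqrt\kappa\,Q$ & $\sqrt\kappa\,Q$ & $d^{1+3r/2}\varepsilon^{-2}$\\
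Theorem \ref{thm:lower} (lower bound) & $\sqrt\kappa\,Q$ & $\sqrt\kappa\,Q$ & \\ \bottomrule
\end{tabular}
\medskip
\caption{Leading term of the cost of the mean. Logarithms, arbitrarily small powers, warm starts and
pilot samples are omitted.}\label{table}
\end{table}

\noindent\textit{Existing lower bounds.}
The closest result is due to Ge, Lee and Lu \cite{GLL}. They prove a bound
$d^{1-o(1)}\varepsilon^{-2+o(1)}$ for the normalizing constant at bounded condition number. Lower
bounds of order $\sqrt\kappa$ for one draw come from Gaussian targets \cite{CDLLN}. These cannot be
multiplied by $Q$, since $d$ queries identify a Gaussian. To our knowledge, Theorem \ref{thm:lower}
is the first bound in which the three factors multiply.

\smallskip\noindent\textit{What is left open.}
We do not determine the cost when $\kappa>d^2$, or when $\varepsilon$ is so large that the pilot
sample dominates. We do not claim that the exponent $1+3r/2$ is optimal under $\Hcu$, nor that
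Theorem \ref{thm:upper} is optimal for real-valued $f$. Finally, we count queries only: the change
of variables adds $O(d^2)$ arithmetic operations per query.

\section{Discretization of the Langevin procedure -- Upper bound}\label{sec:upper}

In this section, $W$ is $\mathcal C^2$, $e^{-W}$ is integrable and
$0\preceq\nabla^2W\preceq LI_d$. The process $(X_t)$ is the stationary, reversible solution of
\eqref{eq:sde}. We write $\mathcal I=\pi(|\nabla W|^2)$. The next two lemmas are proved in the
Appendix.

\begin{lem}\label{lem:basic}
We have $\pi(\nabla W)=0$, $\ \pi(\langle\nabla W,\id-z\rangle)=d$ for all $z\in\R^d$,
$\ \mathcal I=\pi(\Delta W)\le Ld$, and $\pi(W)\le\min W+d$. If $\Sigma\preceq\sigma^2I_d$, then
$L\sigma^2\ge1$ and $\|X_0-x^\star\|_2\le5d\sigma$.
\end{lem}

\begin{lem}\label{lem:cov}
Let $\beta\in(0,1/2]$. From $Cd\log^3(d/\beta)$ independent samples of $\pi$, one can form a matrix
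$\widehat\Sigma$ such that $\frac12\Sigma\preceq\widehat\Sigma\preceq2\Sigma$ with probability at
least $1-\beta$.
\end{lem}

\subsection{How to control the scheme without contraction?}

Convexity alone does not bring two paths together, but it prevents them from drifting apart. Local
errors therefore just add up, as in \cite{Lehec}. For the implicit scheme, each local error is
bounded by a quantity that involves only the exact diffusion, in the spirit of the estimates of
\cite{NSV} for gradient flows. No moment bound on the scheme is needed.

Let $D(a,b)=W(a)-W(b)-\langle\nabla W(b),a-b\rangle\ge0$ and $\phi(t)=\E D(X_t,X_0)$. By
stationarity and \eqref{eq:sde},
\begin{equation}\label{eq:phi}
\phi(t)=\E\langle\nabla W(X_0),X_0-X_t\rangle=\int_0^t\omega(s)\,ds,\qquad
\omega(s):=\pi(\langle\nabla W,P_s\nabla W\rangle).
\end{equation}
Since $\omega(s)=\pi(|P_{s/2}\nabla W|^2)\in[0,\mathcal I]$, the function $\phi$ is nondecreasing
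and $\phi(t)\le\mathcal It$.

\begin{prop}\label{prop:strong}
For all $h>0$ and all integers $k\ge0$, $\ \E|Y^h_k-X_{kh}|^2\le2kh\,\phi(h)$.
\end{prop}

\begin{proof}
Let $t_k=kh$ and $Z_k=Y^h_k-X_{t_k}$. The optimality condition in \eqref{eq:scheme} gives
\[
Z_{k+1}-Z_k=-\int_{t_k}^{t_{k+1}}\big(\nabla W(Y^h_{k+1})-\nabla W(X_s)\big)\,ds .
\]
For all $y,a,b$, we have
\[
\langle y-a,\nabla W(y)-\nabla W(b)\rangle=D(a,y)+D(y,b)-D(a,b)\ge-D(a,b).
\]
Taking $y=Y^h_{k+1}$, $a=X_{t_{k+1}}$ and $b=X_s$, we get
\[
|Z_{k+1}|^2-|Z_k|^2\le2\langle Z_{k+1},Z_{k+1}-Z_k\rangle
\le2\int_{t_k}^{t_{k+1}}D(X_{t_{k+1}},X_s)\,ds .
\]
The right-hand side has expectation $2\int_0^h\phi\le2h\phi(h)$. We conclude by summing over $k$.
\end{proof}

The second part of the next result is the source of the acceleration.

\begin{prop}\label{prop:phi}
$(i)$ For all $t>0$, $\ \phi(t)\le\sqrt2\,L\,\dfrac{d\,t}{\sqrt{1+Lt}}$.

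\noindent$(ii)$ Assume that $\Sigma\succeq I_d$ and $L\ge1$, and set
$\psi=\log(ed)\sqrt{\log(eL)}$. Then $\mathcal I\le C\psi d\sqrt L$, and for all $t>0$,
\[
\phi(t)\le C\psi\sqrt L\,\frac{d\,t}{\sqrt{1+Lt}}.
\]
\end{prop}

\begin{proof}
We may assume that $\pi(\id)=0$ and $\min W=0$.

By \eqref{eq:phi} and Lemma \ref{lem:basic}, $\phi(t)=d-\pi(\langle\nabla W,P_t\id\rangle)$. This
tends to $d$ as $t\to\infty$, by the Poincar\'e inequality. Since $\phi$ is nondecreasing,
$\phi(t)\le d\min(1,Lt)$, which implies $(i)$. We turn to $(ii)$.

\step{Step 1: A Gaussian formula for $\phi$.}
By reversibility and \eqref{eq:sde},
\[
\phi(t)=\E\langle\nabla W(X_t),X_t-X_0\rangle
=\sqrt2\,\E\langle\nabla W(X_t),B_t\rangle-\int_0^t\omega(t-s)\,ds .
\]
The last integral equals $\phi(t)$. With $G=B_t/\sqrt t\sim\gamma_d$, this reads
\begin{equation}\label{eq:gauss}
\phi(t)=\sqrt{t/2}\;\E\langle\nabla W(X_t),G\rangle .
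\end{equation}

\step{Step 2: A level set of $W$ contains a rescaled Gaussian vector.}
By Jensen's inequality, $W(0)\le\pi(W)\le d$. Hence the convex body $K=\{W\le2d\}$ contains $0$ in
its interior. Let $\|\cdot\|_K$ be its gauge. If $\lambda=\|x\|_K>1$, convexity gives
$2d=W(x/\lambda)\le W(x)/\lambda+d$. Thus $\|x\|_K\le1+W(x)/d$ for all $x$, and
$\E\|X_0\|_K\le2$.

Since $\Sigma\succeq I_d$, the vector $\Sigma^{1/2}G$ has the law of $G$ plus an independent centred
vector. Jensen's inequality and Theorem \ref{thm:known}$(iii)$, applied to the gauge
$\|\Sigma^{1/2}\cdot\|_K$, yield
\[
M:=\E\|G\|_K\le\E\|\Sigma^{1/2}G\|_K\le C\log d .
\]
For a unit vector $v$, Jensen's inequality also gives
$M\ge\E\|\langle G,v\rangle v\|_K\ge\|v\|_K/3$. So the gauge is $3M$-Lipschitz. Set
$R=M(1+6\sqrt{\log(eL)})\le C\psi$ and $E=\{G/R\in K\}$. Gaussian concentration gives
$\PP(E^c)\le(eL)^{-2}$.

\step{Step 3: A bound of order $\sqrt t$.}
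We argue as for the interior-point inequality of reflected diffusions \cite{Cepa}, with a Gaussian
vector in place of an interior ball. Let $H(x)=2d-W(x)+\langle\nabla W(x),x\rangle$. By convexity,
$H\ge2d-W(0)\ge0$. By Lemma \ref{lem:basic}, $\pi(H)\le3d$. On $E$, we have
\[
2d\ge W(G/R)\ge W(X_t)+\langle\nabla W(X_t),G/R-X_t\rangle,
\]
that is, $\langle\nabla W(X_t),G\rangle\le R\,H(X_t)$. Using H\"older's inequality on $E^c$, we
obtain
\[
\E\langle\nabla W(X_t),G\rangle\le3Rd+\sqrt{Ld}\,(3d^2)^{1/4}\,\PP(E^c)^{1/4}\le3Rd+d .
\]
With \eqref{eq:gauss}, this proves
\begin{equation}\label{eq:sqrt}
\phi(t)\le C\psi d\sqrt t\qquad\text{for all }t>0 .
\end{equation}

\step{Step 4: Small times.}
By the spectral theorem, $\pi(g(g-P_sg))\le s\,\pi(|\nabla g|^2)$ for Lipschitz $g$. We apply this
to each $\partial_iW$ and use $\|\nabla^2W\|_F^2\le L\Delta W$:
\[
\mathcal I-\omega(s)\le s\,\pi(\|\nabla^2W\|_F^2)\le sL\mathcal I .
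\]
Hence $\phi(1/L)\ge\mathcal I/(2L)$, and \eqref{eq:sqrt} gives $\mathcal I\le C\psi d\sqrt L$. As
$\phi(t)\le\mathcal It$, we conclude that $\phi(t)\le C\psi d\min(\sqrt t,t\sqrt L)$, which implies
$(ii)$.
\end{proof}

\subsection{Multilevel estimator and discretization}

The factor $1/\sqrt{1+Lt}$ in Proposition \ref{prop:phi} cancels the cost of one implicit step. As
a result, all levels of \eqref{eq:est} contribute equally.

\begin{prop}\label{prop:ml}
Let $\kappa,Q\ge1$ and $\lo=\log(e\kappa dQ)$. Assume that $\nabla^2W\preceq\kappa I_d$, that
$\Sigma\preceq4I_d$, and that
\[
\phi(t)\le\bar\phi(t):=\frac{\aaa\,d\,t}{\sqrt{1+\kappa t}}\qquad\text{for all }t>0,
\]
where $\aaa$ is known and $\sqrt\kappa\le\aaa\le C\kappa\lo^{3/2}$. Let $f$ be $1$-Lipschitz. Given
one point $X_0\sim\pi$, an estimator such that $\E|\widehat f-\pi(f)|^2\le Cd/Q$ can be computed
with a deterministic number of gradient evaluations, at most $C\lo^7\aaa\,Q$.
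\end{prop}

\begin{proof}
\step{Step 1: Calibration.}
Set $\epsilon^2=d/Q$ and $T=C\log(ed)\log(eQ)\ge1$. By Theorem \ref{thm:known}$(ii)$, the constant
can be chosen so that $e^{-2T/C_P}\le1/Q$. Let $v_\ell=T\bar\phi(h_\ell)$. Then
\[
v_0\ge Td/\sqrt2,\qquad v_\ell\le v_{\ell-1}\le2v_\ell,\qquad v_\ell\le T^2\aaa d\,2^{-\ell}.
\]
Let $J$ be the first index such that $v_J\le\epsilon^2$. These inequalities give
$2^J\le2T^2\aaa Q$, hence $J+1\le C\lo$. They also give $v_\ell\ge\epsilon^2/2$ for all
$\ell\le J$. We choose
\[
N_\ell=\big\lceil(J+1)v_\ell/\epsilon^2\big\rceil\le3(J+1)v_\ell/\epsilon^2 .
\]

\step{Step 2: Mean squared error with exact implicit steps.}
By Proposition \ref{prop:strong}, $\E|Y^{(\ell)}-X_T|^2\le2v_\ell$. Hence
$\E|\Delta_\ell|^2\le12v_\ell$ for $\ell\ge1$. Since $\prox_T$ is $1$-Lipschitz, the variance of
$\Delta_0$ given $X_0$ is at most $2Td\le3v_0$. The terms of \eqref{eq:est} are independent given
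$X_0$, so
\[
\E\big|\widehat f-\E[\widehat f\,|X_0]\big|^2\le\sum_{\ell=0}^J\frac{12v_\ell}{N_\ell}
\le12\epsilon^2 .
\]
The conditional expectations telescope: $\E[\widehat f\,|X_0]=\E[f(Y^{(J)})|X_0]$. This is within
$\sqrt{2v_J}\le\sqrt2\,\epsilon$ of $P_Tf(X_0)$ in $L^2$. Finally, for independent $X,X'\sim\pi$, we
have $\pi(|f-\pi(f)|^2)=\frac12\E|f(X)-f(X')|^2\le\Tr\Sigma\le4d$. Therefore
\[
\E|P_Tf(X_0)-\pi(f)|^2\le4d\,e^{-2T/C_P}\le4\epsilon^2 .
\]

\step{Step 3: Inexact implicit steps.}
The function minimized by $\prox_h(y)$ has condition number at most $b=1+\kappa h$. After $i$
iterations started at $y$, Nesterov's method \cite[Section 2.2]{Nesterov} has multiplied the squared
distance to the minimizer by at most $(1+b)e^{-i/\sqrt b}$. So for $\eta\in(0,1]$,
$C\sqrt b\log(2b/\eta)$ iterations give a point $\widetilde p(y)$ with
\[
|\widetilde p(y)-\prox_h(y)|\le\eta|y-\prox_h(y)|\le\eta|y-x^\star| .
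\]
The last inequality holds because $\id-\prox_h$ is $1$-Lipschitz and vanishes at $x^\star$.

Consider a path with $n\le2^J$ steps, and set
$\mathcal R=|X_0-x^\star|+\sqrt2\sum_{k<n}|B_{(k+1)h}-B_{kh}|$. Since $\prox_h$ is $1$-Lipschitz and
fixes $x^\star$, all its arguments in \eqref{eq:scheme} lie within $\mathcal R$ of $x^\star$. The
distance $e_k$ between the inexact and the exact scheme thus satisfies
$e_{k+1}\le(1+\eta)e_k+\eta\mathcal R$. Hence $e_n\le2n\eta\mathcal R$ if $n\eta\le1$. By
Lemma \ref{lem:basic}, $\|\mathcal R\|_2\le10d+\sqrt{2^{J+1}Td}$. The estimator therefore moves in
$L^2$ by at most
\[
4(J+1)2^J\eta\,\big(10d+\sqrt{2^{J+1}Td}\big).
\]
This is at most $\epsilon$ for a deterministic $\eta\le2^{-J}$ with $\log(1/\eta)\le C\lo$.

\step{Step 4: Cost.}
One copy of $\Delta_\ell$ costs at most $C\lo\,2^\ell\sqrt{1+\kappa h_\ell}$ gradient evaluations.
Moreover,
\[
v_\ell\,2^\ell\sqrt{1+\kappa h_\ell}=T^2\aaa d\qquad\text{for every }\ell .
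\]
The total is at most $C\lo(J+1)^2T^2\aaa d/\epsilon^2\le C\lo^7\aaa Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
It suffices to reach a mean squared error $C\varepsilon^2$, since $\varepsilon$ can then be divided
by a constant. Let $\beta=1/(dQ)$. We first suppose that exact independent samples are available.

\step{Step 1: Change of variables.}
For $(i)$, take $\widehat\Sigma$ from Lemma \ref{lem:cov} and set $A=(\widehat\Sigma/2)^{1/2}$. With
probability at least $1-\beta$, we have $\Sigma/4\preceq A^2\preceq\Sigma\preceq\sigma^2I_d$. On
this event:
\begin{itemize}
\item the potential $z\mapsto W(Az)$ has Hessian at most $\kappa I_d$;
\item its Gibbs measure has covariance between $I_d$ and $4I_d$;
\item the function $z\mapsto f(Az)/\sigma$ is $1$-Lipschitz.
\end{itemize}
By Proposition \ref{prop:phi}$(ii)$, Proposition \ref{prop:ml} applies with
$\aaa=C\lo^{3/2}\sqrt\kappa$. We start it from $A^{-1}X_0$, where $X_0$ is one more sample. After
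multiplication by $\sigma$, the mean squared error given $A$ is at most
$C\sigma^2d/Q=C\varepsilon^2$. The cost of this stage is at most $C\lo^9\sqrt\kappa\,Q$ whatever the
value of $A$. If $A$ is singular, we return $f(x^\star)$.

For $(ii)$, take $A=\sigma I_d$ and $\aaa=\sqrt2\,\kappa$, which is allowed by
Proposition \ref{prop:phi}$(i)$. Only the sample $X_0$ is needed.

\step{Step 2: Exceptional events.}
By Lemma \ref{lem:basic}, $\pi(f)$ lies in the ball of centre $f(x^\star)$ and radius $5d\sigma$. We
project the output onto this ball. This does not increase the error, and makes it at most
$10d\sigma$. An event of probability $\beta$ then contributes at most
$100d^2\sigma^2\beta=100\varepsilon^2$ to the mean squared error, which covers the failure of
Lemma \ref{lem:cov}.

We used at most $Cd\log^3(dQ)$ exact samples. Replacing them by independent approximate samples, at
a cost $\mathcal S$ each, changes the law of the output by at most $\beta$ in total variation. This
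adds at most another $100\varepsilon^2$.
\end{proof}

\subsection{Bayesian learning -- Corollaries \ref{cor:KL} and \ref{cor:bayes}}

In both proofs we may assume that $\mathfrak c_1\le1$.

\begin{proof}[Proof of Corollary \ref{cor:KL}]
The potential is strictly convex and has a minimizer, so $e^{-W}$ is integrable. By
Theorem \ref{thm:known}$(i)$, Jensen's inequality and Lemma \ref{lem:basic},
\[
\Sigma\preceq\mathfrak c_1^{-1}\pi(W^r)I_d\preceq\sigma^2I_d,\qquad
\sigma^2:=\mathfrak c_1^{-1}(1+d)^r .
\]
Thus $\kappa$ is of order $d^r$ and $Q$ is of order $d^{1+r}\varepsilon^{-2}$. We conclude by
\eqref{eq:explicit}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bayes}]
The map $u\mapsto u^{-r}$ is convex and nonincreasing, so
\[
\mathfrak c_1n\,(W_n/n)^{-r}I_d\preceq\nabla^2W_n\preceq n(L+1)I_d .
\]
As above, the posterior covariance is at most $\sigma^2I_d$ with $\sigma^2=u_n^r/(\mathfrak c_1n)$.
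For $\varepsilon^2=\eta^2d/n$, we get $\kappa=(L+1)u_n^r/\mathfrak c_1$ and
$Q=u_n^r/(\mathfrak c_1\eta^2)\ge1$. We conclude by \eqref{eq:explicit}. The bound on $\E u_n$
follows from $\min W_n\le W_n(\theta^\star)$.
\end{proof}

\section{Minimax lower bound (proof of Theorem \ref{thm:lower})}\label{sec:lower}

\subsection{How to hide information from the gradient?}

Following Ge, Lee and Lu \cite{GLL}, we split the coordinates into blocks of logarithmic dimension,
cut each block into cells, and place a random bump in each cell. For a product potential, one query
inspects one cell in every block, and this leads to a bound of order $Q$.

To gain a factor $k\approx\sqrt\kappa$, we gather the blocks into groups of $k$ and pass each group
through a smoothed maximum. A query then sees only the few blocks that nearly attain the maximum. An
auxiliary coordinate in each block ensures that all $k$ blocks still influence the mean. Hiding
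information behind a locally smoothed maximum is a classical device in optimization \cite{NY,GN}.
Here we also give each bump a random threshold, so that the algorithm cannot learn much by arranging
ties.

By scaling, we assume that $\sigma=1$. Let $m\ge m_0$ and $k\ge4$ be integers with $k(m+1)\le d$,
and set
\[
a=c_0m^{-6},\qquad\delta=a/k,\qquad\Lambda=C_0k,\qquad p=1/(2k).
\]
The universal constants $c_0\le1/2$, $C_0\ge1$ and $m_0$ are fixed below, in this order.

\smallskip\noindent\textit{The smoothed maximum.}
Let $\zeta_1,\ldots,\zeta_k$ be i.i.d.\ with a fixed smooth density supported in $[0,1]$. For
$z\in\R^k$ and $t\in\R$, define
\[
F(z)=\Lambda\,\E\max(0,z_1-\delta\zeta_1,\ldots,z_k-\delta\zeta_k),\qquad
\varrho(t)=\E(t-\delta\zeta_1)_+ .
\]
Both functions are smooth, convex and nondecreasing in each variable. We have
$(t-\delta)_+\le\varrho(t)\le t_+$, $\ \varrho'\le1$ and $\varrho''\le C/\delta$. Let $F^{(j)}$ be
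defined like $F$, with the $j$-th term removed from the maximum. We use four properties.
\begin{itemize}
\item[(F1)] $\partial_jF\ge0$ and $\sum_j\partial_jF\le\Lambda$, with equality if
$\max_iz_i>\delta$. The same holds for $F^{(j)}$.
\item[(F2)] $F\ge F^{(j)}$, with equality if $z_j\le0$.
\item[(F3)] Removing any set of terms with $z_j<\max_iz_i-\delta$ does not change $F$ in a
neighbourhood of $z$.
\item[(F4)] $\nabla^2F\preceq(C\Lambda/\delta)I_k$.
\end{itemize}
The first three follow from the definition. For (F4), write
$\partial_jF=\Lambda\,\E\,\Phi((z_j-M_j)/\delta)$, where $\Phi$ is the distribution function of
$\zeta_1$ and $M_j$ is the maximum of the other terms. Since $M_j$ is $1$-Lipschitz in $z$ for the
supremum norm, each row of $\nabla^2F$ has $\ell^1$ norm at most $2\Lambda\|\Phi'\|_\infty/\delta$.

\smallskip\noindent\textit{The blocks.}
Let $\chi:\R\to[0,1]$ be smooth, compactly supported in $(0,m)$ and equal to $1$ on $[1/m,m/2]$,
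with $|\chi'|\le Cm$ and $|\chi''|\le Cm^2$. For $x\in\R^m$ and $s\in\{-1,1\}^m$, set
\[
g_0(x)=\sqrt{1+|x|^2/m^3},\qquad\varphi_s(x)=a\prod_{i=1}^m\chi(s_ix_i).
\]
The support of $\varphi_s$ lies in $[-m,m]^m$ and in the open orthant with signs $s$.

We form $\lfloor d/(k(m+1))\rfloor$ groups of $k$ blocks. The total number of blocks is then
$n_b\ge d/(2(m+1))$. Block $j$ carries the coordinates $(x_j,y_j)\in\R^m\times\R$. A \emph{cell} is
a pair $(j,s)$. To each cell we attach independent Bernoulli$(p)$ \emph{bits} $b_{j,s,t}$,
$t=0,1,2,\ldots$, and we define
\[
\tau_{j,s}=\min\{t\ge0:b_{j,s,t}=1\},\qquad
g_j=g_0+\sum_s\varrho(\varphi_s-\delta\tau_{j,s}),\qquad z_j=g_j(x_j)-y_j .
\]
Let $w\in\R^d$ gather all the blocks and the unused coordinates. The random potential is
\begin{equation}\label{eq:hard}
W(w)=\frac{|w|^2}2+\sum_{\text{groups }\mathcal G}F\big((z_j)_{j\in\mathcal G}\big).
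\end{equation}

\subsection{Three properties of the construction}

\begin{lem}[Regularity]\label{lem:reg}
If $c_0$ is small enough, then $W$ is $\mathcal C^\infty$ and
$I_d\preceq\nabla^2W\preceq C_1k^2m^6I_d$, with $C_1\ge1$ depending only on $c_0$ and $C_0$. The
minimizer of $W$ does not depend on the bits.
\end{lem}

\begin{proof}
On $[-m,m]^m$ we have $g_0\le\sqrt2$ and
$\nabla^2g_0\succeq m^{-3}g_0^{-3}I_m\succeq m^{-3}I_m/3$. The entries of $\nabla\varphi_s$ and
$\nabla^2\varphi_s$ are at most $Cam$ and $Cam^2$ in absolute value. For small $c_0$, it follows that
$|\nabla\varphi_s|\le1$ and that $\nabla^2\varphi_s$ has operator norm at most $m^{-3}/3$. The
supports of the $\varphi_s$ are disjoint, and on the support of $\varphi_s$,
\[
\nabla^2g_j=\nabla^2g_0+\varrho'\,\nabla^2\varphi_s+\varrho''\,\nabla\varphi_s\nabla\varphi_s^T .
\]
Hence $0\preceq\nabla^2g_j\preceq(C/\delta)I_m$ and $|\nabla g_j|\le2$ everywhere.

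The term of a group in \eqref{eq:hard} has Hessian
$Dz^T\,\nabla^2F\,Dz+\sum_j\partial_jF\,\nabla^2g_j$. The rows of $Dz$ are orthogonal with squared
norm at most $5$, and the matrices $\nabla^2g_j$ act on different blocks. By (F1) and (F4), this
Hessian lies between $0$ and $C\Lambda/\delta=CC_0k^2m^6/c_0$.

Finally, $g_j\ge g_0\ge1=g_j(0)$ and $F$ is nondecreasing. So the minimizer has $x_j=0$ for all $j$,
and on that subspace $W$ does not depend on the bits.
\end{proof}

\begin{lem}[What the queries reveal]\label{lem:info}
Consider an algorithm that makes at most $N\le k2^m/50$ queries, each returning all derivatives of
$W$ at a point. There are a $\sigma$-field $\mathcal T$ and a $\mathcal T$-measurable set of
\emph{good} cells such that:
\begin{itemize}
\item[$(i)$] the output is $\mathcal T$-measurable, and the $\tau_{j,s}$ are independent given
$\mathcal T$;
\item[$(ii)$] the expected number of good cells is at least $n_b2^m/2$;
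\item[$(iii)$] for a good cell, $\PP(\tau_{j,s}\le k/2\,|\mathcal T)\ge1-e^{-1/8}$ and
$\PP(\tau_{j,s}\ge k\,|\mathcal T)\ge1/2$.
\end{itemize}
\end{lem}

\begin{proof}
We answer the queries by reading bits one at a time.

\step{Step 1: Reading rule.}
Fix a query and a group. For each block $j$, let $s_j$ be a sign vector whose closed orthant
contains $x_j$, and write $\theta_j=\varphi_{s_j}(x_j)$. Then
\[
z_j=g_0(x_j)-y_j+\varrho(\theta_j-\delta\tau_{j,s_j}).
\]
Call $(j,t)$ a \emph{candidate} if $t\ge0$ is an integer with $\delta t<\theta_j$, and give it the
height
\[
\mathsf h(j,t)=g_0(x_j)-y_j+\theta_j-\delta t .
\]
There are finitely many candidates, and their heights do not depend on the bits. We scan them by
decreasing height, breaking ties in a fixed way. At $(j,t)$ we look at $b_{j,s_j,t}$, reading it if
it has not been read before. If a $1$ is met, let $\mathsf h^\star$ be the height at which this
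first happens. We then scan the remaining candidates of height greater than
$\mathsf h^\star-3\delta$, and stop. If no $1$ is met, all candidates are scanned.

\step{Step 2: The bits read determine the answer.}
In each block, the scanned values of $t$ form an initial segment of the integers. There are three
cases for a block $j$.
\begin{itemize}
\item A $1$ was met in block $j$. Then $\tau_{j,s_j}$ is known, and so is $g_j$ near $x_j$.
\item All candidates of block $j$ were scanned and gave $0$. Then
$\theta_j-\delta\tau_{j,s_j}\le0$. All derivatives of $\varrho$ vanish on $(-\infty,0]$, so $g_j$
and $g_0$ have the same value and derivatives at $x_j$.
\item Otherwise, let $(j,t)$ be the first unscanned candidate of the block. Then
$\tau_{j,s_j}\ge t$, so $z_j\le\mathsf h(j,t)\le\mathsf h^\star-3\delta$. The block $j^\star$ in
which the first $1$ was met satisfies $z_{j^\star}\ge\mathsf h^\star-\delta$. Thus
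$z_j<\max_iz_i-\delta$.
\end{itemize}
By (F3), the blocks of the third kind can be removed from $F$. The answer is therefore a function of
the query and of the bits read.

Let $\mathcal T$ be generated by the random seed of the algorithm and by the positions and values of
all the bits read. Whether to read a further bit, and which one, depends only on the seed and on the
bits read so far. Hence each newly read bit is Bernoulli$(p)$ given the past, and the unread bits
are i.i.d.\ Bernoulli$(p)$ given $\mathcal T$. This proves $(i)$.

\step{Step 3: Counting.}
For one query and one group, the expected number of new bits read up to the first $1$ is at most
$1/p=2k$. At most three more candidates per block are scanned afterwards. Over the whole run, the
expected number of bits read in a group is thus at most $5kN$. The expected number of $1$'s among
them is at most $5kNp=5N/2$.

Call a cell \emph{good} if at most $k/4$ of its bits were read and all of them are $0$. In a group,
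the expected number of cells that are not good is at most $20N+5N/2\le k2^m/2$. This proves $(ii)$.

In a good cell, the bits read are those with $t<t_0$, for some $t_0\le k/4$. At least $k/4$ unread
bits have $t\le k/2$, so $\PP(\tau_{j,s}\le k/2\,|\mathcal T)\ge1-e^{-pk/4}$. Also
$\PP(\tau_{j,s}\ge k\,|\mathcal T)\ge(1-p)^k\ge1/2$. This proves $(iii)$.
\end{proof}

\begin{lem}[Law of one block]\label{lem:marg}
Let $C_0$ be large enough. Under $\pi$, the vector $x_j$ has a density proportional to
$\Gamma_j(g_j(x))\gamma_m(x)$, where $\Gamma_j:\R\to[0,1]$ depends only on the bits of the other
blocks and satisfies
\[
0\le-\Gamma_j'\le1\ \text{ on }\R,\qquad
\Gamma_j\ge c\ \text{ and }\ -\Gamma_j'\ge c\ \text{ on }[1,2].
\]
\end{lem}

\begin{proof}
The groups are independent under $\pi$, so we consider only the group of $j$. Let $\mu$ be the
probability measure on its other $k-1$ blocks whose density with respect to the standard Gaussian is
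proportional to $e^{-F^{(j)}}$. Let $z_{-j}=(z_i)_{i\ne j}$, write $F(t,z_{-j})$ for the value of
$F$ when $z_j=t$, and set
\[
\Theta(t)=\int\exp\big(F^{(j)}(z_{-j})-F(t,z_{-j})\big)\,d\mu .
\]
By (F1) and (F2), $\Theta$ is $\mathcal C^1$, nonnegative, nonincreasing and equal to $1$ on
$(-\infty,0]$. The pair $(x_j,y_j)$ has a density proportional to
$\Theta(g_j(x)-y)\gamma_m(x)\gamma_1(y)$. So the law of $x_j$ has the announced form, with
\[
\Gamma_j(t)=\int\Theta(t-y)\gamma_1(y)\,dy,\qquad
-\Gamma_j'(t)=\int(-\Theta'(u))\,\gamma_1(t-u)\,du .
\]
In particular $\Gamma_j(t)\ge\gamma_1([t,\infty))$ and $0\le-\Gamma_j'\le1$. It remains to prove
that $\Theta(1)\le1/2$. Indeed, restricting the last integral to $u\in[0,1]$ then gives
$-\Gamma_j'\ge\gamma_1(2)/2$ on $[1,2]$.

Fix $i\ne j$. Under $\mu$ and given the other blocks, the density of $(x_i,y_i)$ with respect to the
standard Gaussian is proportional to a function with values in $[0,1]$ that equals $1$ on
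$\{y_i\ge g_i(x_i)\}$. This set contains $\{|x_i|^2\le m^3,\ y_i\ge2\}$, whose Gaussian measure is at
least $c$. Hence $\mu(|y_i|)\le C$, with $C$ independent of $C_0$.

Integration by parts in $y_i$ gives $\mu(\partial_iF^{(j)})=\mu(y_i)$. Summing over $i$ and using
(F1), we get
\[
\Lambda\,\mu\big(\max_{i\ne j}z_i>\delta\big)\le Ck .
\]
We fix $C_0$ so that this probability is at most $1/4$. On the complementary event,
$F^{(j)}\le\Lambda\delta$, whereas $F(1,z_{-j})\ge\Lambda(1-\delta)$. Since $\Lambda\ge4$ and
$\delta\le1/4$, we obtain $\Theta(1)\le1/4+e^{-2}\le1/2$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Consider an algorithm with at most $k2^m/50$ queries, run on the random potential \eqref{eq:hard}.
By Lemma \ref{lem:reg}, the minimizer gives it no information. Let $\mm_j=\pi(x_j)\in\R^m$, and let
$\widehat\mm_j$ be the corresponding part of the output.

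\step{Step 1: Influence of a cell on the mean.}
Fix $j$. For an integer $t\ge0$, define on $\R^m$ the function
\[
D_t=\Gamma_j(g_0)-\Gamma_j\big(g_0+\varrho(\varphi_{(1,\ldots,1)}-\delta t)\big).
\]
Let $\alpha(t)=\int x^{(1)}D_t(x)\,d\gamma_m(x)$, where $x^{(1)}$ is the first coordinate, and let
$\beta(t)=\int D_t\,d\gamma_m$. The function $g_0$ is invariant under changes of signs, and $D_t$ is
invariant under permutations of the coordinates. So Lemma \ref{lem:marg} gives $\mm_j=A_j/Z_j$, with
\[
A_j=-\sum_s\alpha(\tau_{j,s})\,s,\qquad
Z_j=\int\Gamma_j(g_j)\,d\gamma_m=\int\Gamma_j(g_0)\,d\gamma_m-\sum_s\beta(\tau_{j,s}).
\]
The function $D_t$ takes values in $[0,a]$ and vanishes outside the positive orthant. Hence
$\alpha(t),\beta(t)\in[0,a2^{-m}]$. Since $g_j\in[1,2]$ on $\{|x|^2\le m^3\}$, we have
$c\le Z_j\le1$. It follows that $|\mm_j|\le Ca\sqrt m$.

If $t\ge k$, then $\delta t\ge a$ and $\alpha(t)=0$. If $t\le k/2$, then
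$\varrho(a-\delta t)\ge a/2-\delta\ge a/4$, so $D_t\ge ca$ on the box $[1/m,m/2]^m$. For
$m\ge m_0$, the absolute value of a standard Gaussian variable lies in $[1/m,m/2]$ with probability
at least $1-1/m$. The integral of $x^{(1)}$ over the box is therefore at least $c2^{-m}$. In
summary,
\begin{equation}\label{eq:gap}
\alpha(t)\ge ca2^{-m}\ \text{ if }t\le k/2,\qquad\alpha(t)=0\ \text{ if }t\ge k .
\end{equation}

\step{Step 2: Bayes risk.}
Let $\mathcal T_j$ be generated by $\mathcal T$ and by all the bits of the blocks other than $j$.
The functions $\Gamma_j$, $\alpha$ and $\beta$ are $\mathcal T_j$-measurable. The unread bits are
independent given $\mathcal T$. So given $\mathcal T_j$, the $(\tau_{j,s})_s$ are still independent,
with the same laws as given $\mathcal T$.

Let $n_j$ be the number of good cells in block $j$, and let $\bar Z_j=\E[Z_j|\mathcal T_j]\le1$. By
Lemma \ref{lem:info}$(iii)$ and \eqref{eq:gap},
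\[
\E\big[|A_j-\bar Z_j\widehat\mm_j|^2\,\big|\,\mathcal T_j\big]
\ge m\sum_s\Var\big(\alpha(\tau_{j,s})\,\big|\,\mathcal T_j\big)\ge c\,m\,a^24^{-m}n_j .
\]
On the other hand, $\Var(Z_j|\mathcal T_j)\le a^22^{-m}$ and
\[
A_j-\bar Z_j\widehat\mm_j=(Z_j-\bar Z_j)\,\mm_j+\bar Z_j(\mm_j-\widehat\mm_j).
\]
Consequently,
\[
\E|\mm_j-\widehat\mm_j|^2\ge c\,m\,a^24^{-m}\,\E n_j-C\,m\,a^42^{-m}.
\]
We sum over $j$ and use Lemma \ref{lem:info}$(ii)$. If $m_0$ is large enough, $a$ is so small that
the second term is absorbed. Since $n_bm\ge d/4$, there is a universal $c_1\in(0,1]$ such that
\begin{equation}\label{eq:risk}
\E|\widehat x-\pi(\id)|^2\ge c\,n_b\,m\,a^22^{-m}\ge c_1\,d\,m^{-12}\,2^{-m}.
\end{equation}
The expectation includes the bits, so some fixed potential \eqref{eq:hard} has at least this risk.

\step{Step 3: Calibration.}
Recall that $Q=d/\varepsilon^2$. Let $m$ be the largest integer such that $m^{12}2^m<c_1Q$. The
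right-hand side of \eqref{eq:risk} then exceeds $\varepsilon^2$. For $Q\ge C$, we have
\[
m_0\le m\le\log_2Q,\qquad2^m\ge c\,Q/\log^{12}Q .
\]
Let $k=\lfloor m^{-3}\sqrt{\kappa/C_1}\rfloor$. The condition $\kappa\ge C\log^6Q$ gives $k\ge4$,
and the condition $\kappa\le d^2$ gives $k(m+1)\le d$. By Lemma \ref{lem:reg}, all the potentials
\eqref{eq:hard} belong to $\mathbf{SC}(\kappa,1)$. Hence
\[
\cost(\mathbf{SC}(\kappa,1),\varepsilon)>\frac{k2^m}{50}\ge c\,\frac{\sqrt\kappa\,Q}{\log^{15}Q}.
\qedhere
\]
\end{proof}

\appendix
\section{Technical tools for log-concave measures}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
The density $\pi$ decays exponentially and $\nabla W$ grows at most linearly, so the three
identities follow by integration by parts. The bound on $\pi(W)$ follows by integrating
$W(x)-W(x^\star)\le\langle\nabla W(x),x-x^\star\rangle$. Let $\bar x=\pi(\id)$. By the
Cauchy--Schwarz inequality,
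$d^2=\pi(\langle\nabla W,\id-\bar x\rangle)^2\le\mathcal I\,\Tr\Sigma\le L\sigma^2d^2$.

Let $\lambda=d/(d+1)$ and $X'=x^\star+\lambda(X_0-x^\star)$. The density $\pi$ is nonincreasing
along rays issued from $x^\star$. So $X'$ has density at most $\lambda^{-d}\pi\le e\pi$. For a unit
vector $v$, this gives
\[
\frac{|\langle v,x^\star-\bar x\rangle|}{d+1}=|\E\langle v,X'-\bar x\rangle|
\le\big(e\,\E\langle v,X_0-\bar x\rangle^2\big)^{1/2}\le\sqrt e\,\sigma .
\]
Hence $\|X_0-x^\star\|_2\le\sqrt d\,\sigma+\sqrt e\,(d+1)\sigma\le5d\sigma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cov}]
Let $X^1,\ldots,X^{2n}$ be the samples, and set
\[
\widehat\Sigma=\frac1{2n}\sum_{i=1}^n(X^{2i}-X^{2i-1})(X^{2i}-X^{2i-1})^T .
\]
The vectors $V_i=(2\Sigma)^{-1/2}(X^{2i}-X^{2i-1})$ are i.i.d., centred and log-concave, with
covariance $I_d$. Borell's lemma \cite{Borell} gives $\PP(|V_i|>t\sqrt d)\le Ce^{-t/C}$, and
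$\E\langle V_i,v\rangle^4\le C$ for unit vectors $v$.

Take $t=C\log(n/\beta)$ and $M_i=V_iV_i^T\mathbf 1_{|V_i|\le t\sqrt d}$. With probability at least
$1-\beta/2$, no term is truncated. By the Cauchy--Schwarz inequality,
$\frac9{10}I_d\preceq\E M_i\preceq I_d$. The matrices $M_i$ are independent and positive
semidefinite, with norm at most $t^2d$. By the matrix Chernoff inequality \cite[Theorem 1.1]{Tropp},
their average lies between $\frac12I_d$ and $2I_d$, except with probability
$2d\exp(-cn/(t^2d))$. This is at most $\beta/2$ for $n=\lceil Cd\log^3(d/\beta)\rceil$ with $C$
large enough.
\end{proof}

\begin{thebibliography}{GMSVZ20}

\bibitem[BK25]{BK} P.~Bizeul and B.~Klartag. Distances between non-symmetric convex bodies: optimal
bounds up to polylog. arXiv:2510.20511, 2025.

\bibitem[Bor74]{Borell} C.~Borell. Convex measures on locally convex spaces. \emph{Ark. Mat.} 12,
1974.

\bibitem[BL76]{BL} H.~J.~Brascamp and E.~H.~Lieb. On extensions of the Brunn--Minkowski and
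Pr\'ekopa--Leindler theorems, including inequalities for log concave functions, and with an
application to the diffusion equation. \emph{J. Funct. Anal.} 22, 1976.

\bibitem[C\'ep98]{Cepa} E.~C\'epa. Probl\`eme de Skorohod multivoque. \emph{Ann. Probab.} 26, 1998.

\bibitem[CCLZ26]{CCLZ} F.~Chen, S.~Chewi, J.~Lu and M.~S.~Zhang. Accelerated high-accuracy sampling
from a warm start via the proximal bouncy particle sampler. arXiv:2609.06905, 2026.

\bibitem[CCSW22]{CCSW} Y.~Chen, S.~Chewi, A.~Salim and A.~Wibisono. Improved analysis for a proximal
algorithm for sampling. \emph{COLT}, 2022.

\bibitem[CDL+23]{CDLLN} S.~Chewi, J.~de~Dios~Pont, J.~Li, C.~Lu and S.~Narayanan. Query lower bounds
for log-concave sampling. arXiv:2304.02599, 2023.

\bibitem[Eg\'e23]{Egea} M.~Eg\'ea. (Non)-penalized multilevel methods for non-uniformly log-concave
distributions. arXiv:2301.09471, 2023.

\bibitem[EP21]{EP} M.~Eg\'ea and F.~Panloup. Multilevel-Langevin pathwise average for Gibbs
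approximation. arXiv:2109.07753, 2021.

\bibitem[GPP20]{GPP} S.~Gadat, F.~Panloup and C.~Pellegrini. On the cost of Bayesian posterior mean
strategy for log-concave models. arXiv:2010.06420, 2020.

\bibitem[GLL20]{GLL} R.~Ge, H.~Lee and J.~Lu. Estimating normalizing constants for log-concave
distributions: algorithms and lower bounds. \emph{STOC}, 2020.

\bibitem[Gil08]{Giles} M.~B.~Giles. Multilevel Monte Carlo path simulation. \emph{Oper. Res.} 56,
2008.

\bibitem[GMSVZ20]{GMSVZ} M.~B.~Giles, M.~B.~Majka, L.~Szpruch, S.~J.~Vollmer and K.~C.~Zygalakis.
Multi-level Monte Carlo methods for the approximation of invariant measures of stochastic
differential equations. \emph{Stat. Comput.} 30, 2020.

\bibitem[GYH+26]{Guo} W.~Guo, B.~Yuan, Y.~He, J.~Liang, M.~Tao and Y.~Chen. Subpolynomial-query
proximal sampling beyond log-concavity. arXiv:2611.03442, 2026.

\bibitem[GN15]{GN} C.~Guzm\'an and A.~Nemirovski. On lower complexity bounds for large-scale smooth
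convex optimization. \emph{J. Complexity} 31, 2015.

\bibitem[HSR19]{HSR} L.~Hodgkinson, R.~Salomone and F.~Roosta. Implicit Langevin algorithms for
sampling from log-concave densities. arXiv:1903.12322, 2019.

\bibitem[Kla23]{Klartag} B.~Klartag. Logarithmic bounds for isoperimetry and slices of convex sets.
\emph{Ars Inven. Anal.}, 2023.

\bibitem[KDA+24]{KDA} T.~Klatzer, P.~Dobson, Y.~Altmann, M.~Pereyra, J.~M.~Sanz-Serna and
K.~C.~Zygalakis. Accelerated Bayesian imaging by relaxed proximal-point Langevin sampling.
\emph{SIAM J. Imaging Sci.} 17, 2024.

\bibitem[Leh21]{Lehec} J.~Lehec. The Langevin Monte Carlo algorithm in the non-smooth log-concave
case. arXiv:2101.10695, 2021.

\bibitem[NY83]{NY} A.~Nemirovski and D.~Yudin. \emph{Problem Complexity and Method Efficiency in
Optimization}. Wiley, 1983.

\bibitem[Nes04]{Nesterov} Y.~Nesterov. \emph{Introductory Lectures on Convex Optimization}. Kluwer,
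2004.

\bibitem[NSV00]{NSV} R.~H.~Nochetto, G.~Savar\'e and C.~Verdi. A posteriori error estimates for
variable time-step discretizations of nonlinear evolution equations. \emph{Comm. Pure Appl. Math.}
53, 2000.

\bibitem[Ope26]{OAI} OpenAI. Subpolynomial query complexity for well-conditioned log-concave
sampling. Preprint, github.com/openai/math, 2026.

\bibitem[Tro12]{Tropp} J.~A.~Tropp. User-friendly tail bounds for sums of random matrices.
\emph{Found. Comput. Math.} 12, 2012.

\bibitem[YGC26]{YGC} B.~Yuan, W.~Guo and Y.~Chen. Reflected proximal dynamics for accelerated
high-accuracy log-concave sampling and beyond. arXiv:2610.16248, 2026.

\bibitem[ZS26]{ZS} H.~Zhou and T.~Suzuki. Towards the query complexity of sampling under strong
log-concavity and log-Sobolev inequalities. arXiv:2611.05813, 2026.

\end{thebibliography}
\end{document}
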